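# Arbitrarily many antikink-kink pairs from one collision in the double sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collision of a large kink and a large antikink in the double sine-Gordon model with potential proportional to $(\cos\phi+r)^2$. Simulations by Simas, Lima, Nobrega and Gomes produced up to five small antikink-kink pairs. We prove that this number is unbounded. Let $r$ and the velocity $v$ tend to $1$, with $\Lambda\simeq\pi(1-v)|\ln(1-r)|/\sqrt{2(1-r)}$ held fixed. We obtain the field ahead of the outgoing kinks in terms of one ordinary differential equation. For large $\Lambda$ the field breaks into at least $c\Lambda^2$ domains of alternating vacua, whose proper sizes and lifetimes exceed any prescribed number of kink widths.

## I. Introduction

Kinks are the simplest topological solutions of relativistic field theories, and their collisions show clearly what is lost with integrability. In the sine-Gordon model two kinks go in and two come out. In nonintegrable models they can also bounce, annihilate or create new kinks. Bounces have been studied for decades [1,2], but creation is much less understood. A basic question is whether one collision can create arbitrarily many kinks.

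The double sine-Gordon (DSG) model, which arises in the spin dynamics of superfluid ${}^3$He [3], is a natural setting because it has heavy (large) and light (small) kinks. Simas, Lima, Nobrega and Gomes [4] simulated collisions of large kinks. They reported up to five small antikink-kink pairs, with the number growing with $r$. Later simulations of related models found up to four pairs of small kinks [5] and changes of topological sector [6].

Analytical work has concentrated on fast collisions. The kinks first pass freely through each other [7,8], with corrections that can be computed perturbatively [9]. The field between them then follows a boost-invariant "trapping equation" [10,11]. That equation has a single initial value and so selects a single vacuum. Rigorous results cover the existence of multi-kinks [12], kink-antikink pairs of zero asymptotic speed [13] and slow kink-kink collisions in the $\phi^6$ model [14]. None of them involves the creation of many kinks.

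Here we prove that the number of pairs produced in the model of Ref. [4] is unbounded. As $r\to1$ the large kink acquires long-range tails, of the type studied in Refs. [15,16]. Crossing such a tail produces radiation with a logarithmic profile, half of which is screened by the outgoing kink. What remains feeds the trapping equation with an initial value that grows linearly with rapidity. Different rapidities then settle into different vacua.

In Sect. II we present the model, state the results and prove them. Sect. III contains our conclusions and the limits of what is proved.

## II. The Model

In laboratory coordinates $(T,X)$ the equation of motion is
$$\phi_{TT}-\phi_{XX}+V'(\phi)=0,\qquad V(\phi)=\frac{2}{1+r}(\cos\phi+r)^2,\qquad r=\cos\xi .\tag{1}$$
The vacua are $\pi\pm\xi$ modulo $2\pi$. The large kink
$$K(x)=2\arctan\!\big[\cot(\xi/2)\tanh(x\sqrt{1-r})\big]$$
joins $-\phi_v$ to $\phi_v=\pi-\xi$. The small kink joins $-\pi-\xi$ to $-\pi+\xi$ and has width of order $1/\xi$.

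We use the initial conditions of Ref. [4]. With $\gamma=(1-v^2)^{-1/2}$, let
$$\Phi=K(\gamma(X-vT))-K(\gamma(X+vT))-\phi_v ,$$
and impose $(\phi,\phi_T)=(\Phi,\Phi_T)$ at $T=-X_0/v$. The solution is smooth, global and even in $X$.

### A. Large kink scattering

Fix $\Lambda>0$, put $\ell=\ln(1/\xi)$, and choose the velocity by
$$\epsilon:=\frac{1-v}{1+v}=\frac{\Lambda\,\xi}{4\pi\ell}.\tag{2}$$
The initial half-separation $X_0$ is any number above a threshold depending on $\xi$ and $\Lambda$. Write $T=\tau\cosh y$ and $X=\tau\sinh y$, and let $y_0=\operatorname{artanh}v$. Let $f_a$ solve the trapping equation of the $\phi^4$ model,
$$f''+\frac{f'}{s}+f^3-f=0,\qquad f(0)=a,\quad f'(0)=0,\tag{3}$$
and let $n(a)$ be its number of zeros.

**Theorem 1.** There are sets $E_\xi\subset\mathbb R$ of measure $O(\ell^{-1/2})$ with the following property. For every $M>1$ and every compact $\mathcal B\subset(4/5,1)$,
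$$\phi=-\pi-\xi\,f_{1+\beta\Lambda}(\xi\tau)+o(\xi)\qquad(\xi\to0),$$
uniformly for $\beta\in\mathcal B\setminus E_\xi$, $\ M^{-1}\le\xi\tau\le M$ and $\big||y|-y_0-\beta\ell\big|\le M$.

**Theorem 2.** There is a constant $c_*>0$ such that
$$N:=n(1+\Lambda)-n(1+\tfrac45\Lambda)=\big(\tfrac9{25}c_*+o(1)\big)\Lambda^2\qquad(\Lambda\to\infty).$$
Fix a large $\Lambda$ and $\delta>0$. There is $s_0$ such that, for every $M>s_0$ and all sufficiently small $\xi$, the following hold.

(a) There are rapidities $y_1<\dots<y_N$, separated by gaps of order $\ell$, and alternating signs $\sigma_k$, such that
$$|\phi+\pi-\sigma_k\xi|\le\delta\xi\qquad\text{whenever}\quad s_0\le\xi\tau\le M,\quad \big||y|-y_k\big|\le M .$$

(b) At a suitable fixed laboratory time, the profile $\phi(T,\cdot)$ passes from one of the vacua $-\pi\pm\xi$ to the other at least $n(1+\Lambda)-1\simeq c_*\Lambda^2$ times on each half-line.

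In part (a), each transition between neighboring domains carries the topological charge of a small kink or antikink. Its mirror image carries the opposite charge, so there are at least $N-1$ pairs. Part (b) counts excursions between vacua in a snapshot, as a simulation does, and includes transient ones.

**Notation.** Constants in $\lesssim$ and $O(\cdot)$ may depend on $\Lambda$, but not on $\xi$ or $X_0$. Note that $\epsilon\ell\asymp\xi$. We put $\langle s\rangle=(1+s^2)^{1/2}$, $s_\pm=\max(\pm s,0)$, $\nu(s)=\langle s\rangle^{-1}+\xi$ and
$$\kappa=\xi/4,\qquad p_0=\Lambda+1,\qquad p_1=\frac1{\xi\sqrt\ell},\qquad p_*=\xi^{-1/4},\qquad q_*=\xi^{-1/5}.$$

We work in the rest frame $(t,x)$ of the right-moving kink, with null coordinates
$$p=\frac{t+x}2=\frac{\sqrt\epsilon}{2}(T+X),\qquad q=\frac{t-x}2=\frac{T-X}{2\sqrt\epsilon}.$$
Then Eq. (1) reads $\phi_{pq}+V'(\phi)=0$, and
$$\Phi=K(x)+K(z)-\phi_v,\qquad x=p-q,\qquad z=\epsilon q-p/\epsilon .$$
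We set $w=\phi-\Phi$ and extend it by zero before the initial time. We take $X_0$ so large that the region $p\ge-1$, $q\ge-1/\xi$ lies after the initial time.

### B. Crossing of the kinks

For $s>0$ we have $\pi-K(s)=2\arctan[\tan(\xi/2)\coth(s\sqrt{1-r})]$. Hence
$$|K(s)-\phi_v\operatorname{sgn}s|\lesssim\langle s\rangle^{-1}e^{-\xi|s|},\qquad K'\lesssim\langle s\rangle^{-2},\qquad K(s)=2\arctan(\sqrt2s)+O(\xi).$$
Define $D(s)=K(s)-\phi_v$ for $s\ge0$ and $D(s)=K(s)-\phi_v+2\pi$ for $s<0$. Then
$$|D(s)|\lesssim\nu(s)e^{-\xi s_+},\qquad D(s)=-\sqrt2/s+O(s^{-2}+\xi)\quad(|s|\ge1).$$
The function $G(a)=V'(\phi_v+a)$ satisfies $G(0)=0$, $|G'|\lesssim(|a|+\xi)^2$ and $|G''|\lesssim|a|+\xi$.

At $r=1$ the Schrödinger-like potential of the kink is
$$W(x)=\frac{24x^2-4}{(1+2x^2)^2},\qquad \Big|W-\frac6{x^2}\Big|\lesssim\frac1{x^2\langle x\rangle^2},\qquad\int W\,dx=2\sqrt2\,\pi .$$
Also $|V''(K)-W|\lesssim\xi\nu$ and $|V''(K)-V''(\phi_v)|\lesssim\langle x\rangle^{-2}$. By dominated convergence,
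$$b:=\sqrt2\,\epsilon\int\big[V''(K(s))-V''(\phi_v)\big]ds=4\pi\epsilon\,(1+o(1)).$$

After the initial time,
$$w_{pq}=-[V'(\Phi+w)-V'(\Phi)]-S,\qquad S=\int_0^{D(x)}\!\!\int_0^{D(z)}G''(a+a')\,da'\,da .$$
The bounds above give
$$|V'(\Phi+w)-V'(\Phi)|\lesssim\big(\nu(x)^2+\nu(z)^2+w^2\big)|w|,\tag{4}$$
$$|S|\lesssim\nu(x)\nu(z)\big(\nu(x)+\nu(z)\big)e^{-\xi(x_++z_+)},\tag{5}$$
$$S=D(x)\big[V''(K(z))-V''(\phi_v)\big]+O\big(\nu(x)^2\nu(z)\big).\tag{6}$$

**Lemma 1.** For $p_0\le p\le p_0+1$ and $q\le1/\xi$,
$$|w|\lesssim\xi e^{\kappa q},\qquad |w_q|\lesssim\big(\epsilon\nu(q)+\xi\langle q\rangle^{-2}\big)e^{\kappa q}.\tag{7}$$
If also $1\le|q|\le1/\xi$, then
$$w_q=-b/q+O(\xi q^{-2}+\epsilon\xi).\tag{8}$$

*Proof.* Work in $\Omega=\{p\le p_0+1,\ q\le1/\xi\}$ with the weight $\rho=e^{\lambda p+\kappa q}$, where $\lambda\ge2$ is a constant chosen below. For small $\xi$ we can write $\rho=e^{-\alpha_1x-\alpha_2z}$ with $0<\alpha_1,\alpha_2<\xi/2$. Thus $\rho\ge e^{-\xi(x_++z_+)/2}$.

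In $\Omega$ we have $x+\epsilon z\ge-1/\xi$ and $z+\epsilon x\ge-(p_0+1)/\epsilon$. Therefore
$$e^{-\xi(x_++z_+)/2}\lesssim e^{-(\xi|x|+\epsilon|z|)/4}.$$
Against this weight, the integrals of $\nu$ in $x$ and in $z$ are $O(\ell)$, and those of $\nu^2$ are $O(1)$. Since $dp\,dq=\epsilon(1-\epsilon^2)^{-1}dx\,dz$, Eq. (5) gives
$$\iint_\Omega|S|/\rho\lesssim\epsilon\ell\lesssim\xi .$$

The value $w(p,q)$ is the integral of $w_{pq}$ over the past of $(p,q)$. Suppose $|w|\le A\xi\rho$ there. Integrate the term $\langle x\rangle^{-2}$ in Eq. (4) first in $q$, and the term $\langle z\rangle^{-2}$ first in $p$. The total contribution of Eq. (4) is at most
$$C\big(1/\lambda+\epsilon/\kappa+C_{A,\lambda}\,\xi^2/\kappa\big)A\xi\rho .$$
For $\lambda$ large and $\xi$ small this is below $A\xi\rho/2$. Taking $A$ large, continuity in $T$ gives $|w|\lesssim\xi\rho$ throughout $\Omega$.

Next, $w_q=\int_{-\infty}^pw_{pq}\,dp'$. We use $\nu(p'-q)\lesssim\langle p'\rangle\nu(q)$ together with
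$$\int_{-\infty}^p\nu(z)^2e^{p'}dp'\lesssim\epsilon,\qquad \int_{-\infty}^p\nu(z)e^{p'}dp'\lesssim\xi .$$
The term (4) contributes $O\big(\xi(\nu(q)^2+\epsilon)e^{\kappa q}\big)$. The source contributes $O\big((\epsilon\nu(q)+\xi\nu(q)^2)e^{\kappa q}\big)$. This proves Eq. (7), and also Eq. (8) for bounded $q$.

For large $|q|\le1/\xi$, the range $p'\le-1$ has $\nu(z)\lesssim\xi$ and contributes $O(\xi\nu(q)^2)$ to $\int S\,dp'$. On $-1\le p'\le p$ we use Eq. (6) with $D(x)=\sqrt2/q+O(q^{-2}+\xi)$. This gives $\int S\,dp'=b/q+O(\xi q^{-2}+\epsilon\xi)$. ∎

### C. Radiation ahead of the kink

Put $\psi=w+2\xi$. For $p\ge p_0$ and $q\le1/\xi$ we have $z\le-\Lambda/\epsilon$, and $e^{-\xi\Lambda/\epsilon}=\xi^{4\pi}$. Hence
$$\phi=K(x)-2\pi+\psi+O(\xi^{12}).\tag{9}$$
For $p_0\le p\le p_1$ and $|q|\le1/\xi$, Taylor expansion about $K(x)$ gives
$$|\psi_{pq}+W\psi|\lesssim(\xi+|\psi|)^2\big(\langle x\rangle^{-1}+|\psi|\big).\tag{10}$$
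By Lemma 1, the profile $g(q)=\psi(p_0,q)$ satisfies $\int_{-\infty}^0|g'|\lesssim\xi$ and
$$g(q)=2\xi+b\ln\frac1{\xi|q|}+O(\epsilon+\xi/|q|),\qquad-1/\xi\le q\le-1 .\tag{11}$$

**Lemma 2.** There is a constant $q_0\ge1$ such that, for $p_0\le p\le p_1$ and $q\le-q_0$, we have $|\psi|\lesssim\xi$ and
$$|\psi_q|\lesssim\min\Big\{\xi\nu(q)e^{\kappa q},\ \ \frac\epsilon{|q|}+\frac\xi{q^2}+\frac\xi x+\frac{\xi^{3/2}}{|q|^{1/2}}\Big\}.\tag{12}$$
Moreover,
$$|\psi_p|\lesssim\xi p^{-2}+\xi^{3/2}p^{-1/2}\qquad(-q_0-1\le q\le-q_0),\tag{13}$$
$$\psi(p_1,q)=2\xi+b\ln\frac1{\xi|q|}+o(\xi)\qquad(-q_*\le q\le-\ell).\tag{14}$$

*Proof.* For $q\le-1/\xi$, Eqs. (4) and (5) give $|w_{pq}|\lesssim(\xi^2+w^2)|w|+\xi^3e^{\kappa q}$. Since $\xi^2p_1/\kappa\to0$, integration from $p_0$ and continuity give
$$|w|\lesssim\xi e^{\kappa q},\qquad |w_{pq}|\lesssim\xi^3e^{\kappa q}\qquad(q\le-1/\xi).$$

Let $F=\psi_{pq}+6\psi/x^2$. As long as $|\psi|\le A\xi$, the last bounds and Eq. (10) give
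$$|F|\le C_A\big(\xi x^{-4}+\xi^{3/2}x^{-3/2}\big).\tag{15}$$
The classical Riemann function of $\partial_p\partial_q+6/x^2$ [17] is the Legendre polynomial
$$R(p',q')=P_2(\zeta),\qquad\zeta=1-2\frac{(p-p')(q-q')}{x\,x'},\qquad x'=p'-q' .$$
Since $\psi=2\xi$ for very negative $q$, Riemann's formula reads
$$\psi(p,q)=2\xi R(p_0,-\infty)+\int_{-\infty}^qR(p_0,q')g'(q')\,dq'+\int_{p_0}^p\!\int_{-\infty}^qRF\,dq'dp'.\tag{16}$$
In the integration region $|\zeta|\le1$, so $|R|\le1$. Hence
$$|\psi|\le C\xi+C_A\xi\big(q_0^{-2}+(\xi p_1)^{1/2}\big),$$
with $C$ independent of $A$ and $q_0$. Choosing $A$ large, then $q_0$ large, and then $\xi$ small closes the bound $|\psi|\lesssim\xi$.

It follows from Eq. (10) that $|\psi_{pq}|\lesssim\xi/x^2$ for $q\ge-1/\xi$. Integrating in $p$, here and for $q\le-1/\xi$, gives the first bound in Eq. (12).

Direct differentiation gives
$$|\partial_qR|\lesssim\frac1x+\frac1{x'},\qquad |\partial_pR|\lesssim\frac{p'-q}{x^2}.$$
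Differentiating Eq. (16) and inserting Eqs. (7) and (15) gives the second bound in Eq. (12), and Eq. (13).

Finally, at $p'=p_0$ we have $1+\zeta\le2(p_0-q)(1/x+1/x')$, and $P_2(-1)=1$. Thus
$$\psi(p_1,q)-g(q)=O\big(\xi|q|/p_1+\epsilon+\xi/|q|+\xi(\xi p_1)^{1/2}\big).$$
Together with Eq. (11), this proves Eq. (14). ∎

### D. Screening by the outgoing kink

By Eq. (8), the logarithmic profile is initially present for both signs of $q$. We now show that the kink removes it for $q>0$, apart from a pulse with bounded $H^1$ norm.

**Lemma 3.** Uniformly for $-q_0\le q\le q_*$, we have $\psi(p_1,q)=h(q)+o(\xi)$, where $\|h\|_{H^1}\lesssim\xi$.

*Proof. Step 1: a linear estimate.* The operator $\mathcal H=-\partial_x^2+W$ factors as $\mathcal A^*\mathcal A$, where $\mathcal A=\partial_x-\eta'/\eta$ and $\eta=(1+2x^2)^{-1}$ is the zero mode. Define
$$[\mathcal F]=\|\mathcal F\|_2+\|\langle x\rangle^{1/2}\mathcal F\|_1 .$$
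Since $[\eta]<\infty$, the projection orthogonal to $\eta$ is bounded in this norm.

If $\mathcal F\perp\eta$, then $\mathcal F=\mathcal A^*\mathcal G$ with
$$\mathcal G=\eta^{-1}\int_x^\infty\eta\mathcal F=-\eta^{-1}\int_{-\infty}^x\eta\mathcal F .$$
Thus $|\mathcal G(x)|\le\int_{|x'|\ge|x|}|\mathcal F|$, and Minkowski's inequality gives $\|\mathcal G\|_2\lesssim[\mathcal F]$. It follows that $\|\mathcal H^{-1/2}\mathcal F\|_2\lesssim[\mathcal F]$.

Let $Z_{tt}+\mathcal HZ=\mathcal F$, with $Z$ vanishing before some time of order one. Write $Z=\alpha(t)\eta+Z^\perp$. Duhamel's formula gives, for $t\le3p_*$,
$$\|Z^\perp\|_{H^1}+\|Z_t\|_2+|\alpha|/p_*\lesssim\Sigma(t):=\int^t[\mathcal F]\,dt' .\tag{17}$$

*Step 2: the wave on the far side.* Let $\psi_L=0$ for $q\le p$. For $q>p>0$, let
$$\psi_L=-2b\,Q_2(t/|x|)=-b\big[P_2(t/|x|)\ln(q/p)-3t/|x|\big],$$
where $Q_2$ is the Legendre function of the second kind. By Legendre's equation, $(\psi_L)_{pq}+6\psi_L/x^2=0$. Since $Q_2(\zeta)=O(\zeta^{-3})$ at infinity, $\psi_L$ is $C^2$ across $x=0$.

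For $p\ge p_0$ and $t\le3p_*$ we have $|\psi_L|\lesssim b\ell|x|^3/t^3\lesssim\xi|x|^3/t^3$. In the strip $p_0\le p\le p_0+1$ we have $(\psi_L)_q=-b/q+O(\xi q^{-2})$ for $q\ge1$. By Lemma 1, in this strip,
$$|(\psi-\psi_L)_q|\lesssim\xi\langle q\rangle^{-2}\qquad(-q_0-1\le q\le3p_*).\tag{18}$$

*Step 3: the remainder.* Let the smooth cutoffs $\chi_1(p)$ and $\chi_2(q)$ rise from $0$ to $1$ on $[p_0,p_0+1]$ and $[-q_0-1,-q_0]$ respectively. Then $Z=\chi_1\chi_2(\psi-\psi_L)$ solves $Z_{tt}+\mathcal HZ=\mathcal F$, with
$$\mathcal F=\chi_1\chi_2(\psi_{pq}+W\psi)-\chi_1\chi_2\Big(W-\frac6{x^2}\Big)\psi_L+\chi_1'\chi_2(\psi-\psi_L)_q+\chi_1\chi_2'\psi_p+\chi_1'\chi_2'\psi .$$

The second term is $O(\xi t^{-3}\langle x\rangle^{-1})$ and is supported in $|x|\le t$. The last three terms are supported in intervals of bounded length near $x=\pm t$. They are $O(\xi\langle t\rangle^{-2})$ for $t\le3p_*$, by Eqs. (18) and (13) and Lemma 1. These four terms therefore have $[\,\cdot\,]\lesssim\xi\langle t\rangle^{-3/2}$, and contribute $O(\xi)$ to $\Sigma$.

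Suppose $\Sigma\le A\xi$. By Eq. (17), and by Lemmas 1 and 2 where the cutoffs vary, $|\psi|\le C_A\xi(1+p_*\eta)$. By Eq. (10), the first term of $\mathcal F$ then has $[\,\cdot\,]\le C_A\xi^2p_*^2$. It contributes $O(\xi^2p_*^3)=O(\xi^{5/4})$ to $\Sigma$. By continuity, $\Sigma(3p_*)\lesssim\xi$.

On the rectangle $p_*\le p\le2p_*$, $-q_0\le q\le q_*$ we have $Z=\psi$ and $x\ge p_*/2$. Equation (17) gives $\iint(\psi^2+\psi_q^2)\lesssim\xi^2p_*$ over this rectangle. So there is $p_2\in[p_*,2p_*]$ such that $h=\psi(p_2,\cdot)$ has $\|h\|_{H^1(-q_0,q_*)}\lesssim\xi$.

*Step 4: propagation to $p_1$.* For $p_2\le p\le p_1$,
$$\psi(p,q)=h(q)+\psi(p,-q_0)-\psi(p_2,-q_0)+\int_{p_2}^p\!\int_{-q_0}^q\psi_{pq}.$$
The middle difference is $o(\xi)$ by Eq. (13). As long as $|\psi|\lesssim\xi$, Eq. (10) bounds the double integral by $O(\xi q_*/p_*+\xi^2\ell q_*)=o(\xi)$. Continuity completes the proof. ∎

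We can now define the exceptional set. Let
$$\mathcal Q=\{q\in[1,q_*]:|h(q)|>\xi\ell^{-1/8}\}.$$
By the Sobolev inequality, $\mathcal Q$ meets only $O(\ell^{1/4})$ of the intervals $[j,j+1]$, $j\in\mathbb N$. Hence
$$E_\xi=\big\{\beta:\operatorname{dist}\big((1-\beta)\ell,\ \ln\mathcal Q\big)\le\ell^{1/4}\big\}$$
has measure $O(\ell^{-1/2})$.

### E. Formation of vacuum domains

*Proof of Theorem 1.* It suffices to consider $y>0$, and sequences $\xi\to0$ along which $\beta\notin E_\xi$ converges in $(4/5,1)$. Put $L=\xi^{\beta-1}$ and
$$\hat p=\xi^2Lp,\qquad\hat q=q/L,\qquad U=(\phi+\pi)/\xi .$$
Then $\hat p,\hat q=\tfrac12\xi\tau\,e^{\pm(y-y_0-\beta\ell)}$, and $\hat p_1=\xi^2Lp_1\to0$. The equation becomes
$$U_{\hat p\hat q}=-\mathcal V'(U),\qquad \mathcal V(U)=\xi^{-4}V(-\pi+\xi U).$$
The potential $\mathcal V$ tends to $\mathcal V_0=\tfrac14(U^2-1)^2$ in $C^2_{\rm loc}$.

Let $\varrho$ be the distance from $U$ to $(2\pi/\xi)\mathbb Z$. Then $1+\mathcal V\asymp1+\varrho^4$ and $|\mathcal V'|\lesssim1+\varrho^3$. Hence, uniformly in $U$ and $\xi$,
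$$|\mathcal V'(U+c)|\lesssim1+\mathcal V(U)\qquad\text{for bounded }c.\tag{19}$$

*Step 1: the field relaxes for $\hat q<0$.* Fix a small $\delta>0$; constants in this step may depend on it. Define
$$B_k=\int_{-\infty}^{-\delta}|\hat q|^kU_{\hat q}^2(\hat p_1,\hat q)\,d\hat q=\xi^{-2}L^{1-k}\int_{-\infty}^{-\delta L}|q|^k\phi_q^2(p_1,q)\,dq .$$
We have $\phi_q=-K'(x)+\epsilon K'(z)+\psi_q$. The two kink terms contribute $O(\xi^{-2}Lp_1^{-3})$ to $B_0$ and $O(\xi^{-2}p_1^{-2})=O(\ell)$ to $B_1$.

By Eq. (12), $|\psi_q|\lesssim\epsilon/|q|$ for $\delta L\le|q|\le L\ell^2$. For larger $|q|$ we use the first bound in Eq. (12). The result is
$$B_0\lesssim\ell^{-2},\qquad B_1\lesssim\ell,\qquad B_{1/2}\le\sqrt{B_0B_1}\to0 .\tag{20}$$

We drop the hats for the rest of the proof. The conservation laws are
$$\partial_p\big(\tfrac12U_q^2\big)+\partial_q\mathcal V=0,\qquad\partial_q\big(\tfrac12U_p^2\big)+\partial_p\mathcal V=0.\tag{21}$$
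Before the initial time, $\phi=\Phi$ solves the equation only up to the term $S=O(e^{-\xi x})$. The resulting errors in the integrals below tend to zero as $X_0\to\infty$ at fixed $\xi$. We choose the threshold for $X_0$ so that they are below $\ell^{-2}$, and omit them.

Let $\Gamma(p)=U(p,-\delta)$. Multiply the first law by $|q|^k$ and integrate over $[p_1,p]\times(-\infty,-\delta]$:
$$\frac12\int|q|^kU_q^2(p,q)\,dq+\delta^k\int_{p_1}^p\mathcal V(\Gamma)+k\iint|q|^{k-1}\mathcal V=\frac{B_k}2 .\tag{22}$$
Let $\mathcal W(U)=\int_1^U\sqrt{2\mathcal V}$, and fix $\bar p<\infty$. We use Eq. (22) three times.

- For $k=0$ it gives $\int\mathcal V(\Gamma)\,dp\le B_0/2$.
- For $k=1/2$, since $U\to1$ as $q\to-\infty$, it gives
$$\int_{p_1}^{\bar p}|\mathcal W(\Gamma)|\,dp\le\iint\big(\tfrac12|q|^{1/2}U_q^2+|q|^{-1/2}\mathcal V\big)\lesssim B_{1/2}.$$
- For $k=1$ it gives some $p_3\in[p_1,\delta]$ with $\int\mathcal V(p_3,q)\,dq\lesssim B_1$. The second law in Eq. (21) then gives $\int_\delta^{\bar p}\Gamma'^2\lesssim B_1$.

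By the first and third bounds, the total variation of $\mathcal W(\Gamma)$ on $[\delta,\bar p]$ is $O(\sqrt{B_0B_1})$, which tends to zero. With the second bound, this shows that $\Gamma\to1$ uniformly on $[\delta,\bar p]$.

*Step 2: the jump across $q=0$.* Fix $\bar q<\infty$. On $[p_1,\bar p]\times[-\delta,\bar q]$ write
$$U=\Gamma(p)+J(q)+Y,\qquad J(q)=U(p_1,q)-U(p_1,-\delta),\qquad Y=-\int_{p_1}^p\!\int_{-\delta}^q\mathcal V'(U).$$
On the line $p=p_1$, the term $K(x)$ in Eq. (9) varies by only $o(\xi)$ over this range. By Lemmas 2 and 3, $J$ is therefore bounded independently of $\delta$. By Eqs. (2) and (14), Lemma 3 and the choice $\beta\notin E_\xi$,
$$J\to j:=-2-\beta\Lambda\qquad\text{uniformly on }[\delta,\bar q].$$

The function $U_\infty=-f_{1+\beta\Lambda}(2\sqrt{pq})$ satisfies
$$U_\infty=1+j+Y_\infty,\qquad Y_\infty=-\int_0^p\!\int_0^q\mathcal V_0'(U_\infty).$$
Extend $Y_\infty$ by zero to $q<0$.

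As long as $|Y-Y_\infty|\le1$, Eq. (19) gives $|\mathcal V'(U)|\le C(1+\mathcal V(\Gamma))$. The strips $p\le\delta$ and $|q|\le\delta$ then contribute at most $C\delta+o(1)$ to $Y-Y_\infty$. Outside these strips, $\Gamma\to1$ and $J\to j$ uniformly. Thus
$$|Y-Y_\infty|\le C\delta+o(1)+C\int_{p_1}^p\!\int_{-\delta}^q|Y-Y_\infty|,$$
with $C$ independent of $\delta$. Gronwall's inequality closes the assumption and gives $\limsup|Y-Y_\infty|\le C'\delta$. Since $\delta$ is arbitrary, $U\to U_\infty$ locally uniformly for $p,q>0$. As $2\sqrt{pq}=\xi\tau$, this proves Theorem 1. ∎

### F. Number of antikink-kink pairs

Equation (3) is also the radial equation for planar standing waves. Part (ii) below follows the shooting argument of McLeod, Troy and Weissler [18]. Part (i) uses adiabatic invariance.

**Lemma 4.** (i) There is $c_*>0$ such that $n(a)=(c_*+o(1))a^2$ as $a\to\infty$.

(ii) Let $a_-<a_+$ be large. There are disjoint compact intervals $\mathcal I_k\subset(a_-,a_+)$ of positive length, for $n(a_-)<k\le n(a_+)$, arranged in increasing order. On $\mathcal I_k$ we have $n(a)=k$, and $f_a(s)\to(-1)^k$ uniformly as $s\to\infty$.

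*Proof.* Let $u(f)=f^4/4-f^2/2$ and $H=f'^2/2+u(f)$. Then
$$H'=-f'^2/s,\qquad(s^2H)'=2s\,u(f).\tag{23}$$
Once $H<0$, the solution has no more zeros and tends to $\pm1$. While $H>0$, every turning point has $|f|>\sqrt2$.

(i) For $H>0$, let $I(H)=\int\sqrt{2(H-u)}\,df$ be the action of half an oscillation, and let $\Pi=I'(H)$ be the half-period. Let $\vartheta$ be the angle variable, normalized so that the zeros of $f$ occur at the integers. The mean of $f'^2$ over $\vartheta$ is $I/\Pi$. Therefore, along the solution,
$$\frac{dI}{ds}=-\frac Is(1+\partial_\vartheta m),\qquad\frac{d\vartheta}{ds}=\frac1\Pi+O(1/s),$$
where $m(I,\vartheta)$ is periodic in $\vartheta$.

Fix $H_0>0$ and consider $H\ge H_0$. Scaling to the pure quartic oscillator shows that $\Pi\asymp I^{-1/3}$, and that $m$, $\partial_\vartheta m$, $I\partial_Im$ and $I\partial_I\ln\Pi$ are bounded. Hence
$$\frac d{ds}\Big[\ln(sI)+\frac{\Pi m}s\Big]=O(\Pi/s^2),\qquad \frac\Pi s\asymp(sI)^{-1/3}s^{-2/3}.$$
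If $\Pi/s$ is small at some time $s_1$, then $sI$ stays constant up to a relative error $O(\Pi(s_1)/s_1)$, as long as $H\ge H_0$.

As $a\to\infty$, $a^{-1}f_a(s/a)$ tends to the solution $\bar f$ of $\bar f''+\bar f'/s+\bar f^3=0$ with $\bar f(0)=1$. Its energy obeys $(s^2H)'=s\bar f^4/2\ge0$, so $\Pi/s\to0$. The same argument, now valid for all $H>0$ by scaling, gives $sI\to J_*\in(0,\infty)$ for $\bar f$.

Take $s_1=\sigma/a$, and let first $a$ and then $\sigma$ tend to infinity. We get $sI=(J_*+o(1))a^2$ from $s_1$ until the time $s_2$ at which $H=H_0$. In particular, $s_2\le Ca^2$ with $C$ independent of $H_0$. The number of zeros before $s_2$ is
$$\int_{s_1}^{s_2}\frac{ds}\Pi+O(\ln a)=(J_*+o(1))\,a^2\int_{H_0}^\infty\frac{dH}{I(H)^2}.$$

Suppose that after $s_2$ there are $i\ge1$ complete passages between turning points with $H\ge0$, the last ending at $s_3$. In each passage, the crossing of $1/2\le|f|\le1$ after the zero lowers $H$ by at least $c/s_3$. Hence $i\le CH_0s_3$.

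In the $k$-th passage from the end, $f'^2\ge ck/s_3$ while $|f|\le1/2$. The time spent in $|f|\ge1/2$ is bounded in each passage. Summing gives
$$s_3-s_2\le Ci+C\sqrt{i\,s_3}\le C\sqrt{H_0}\,s_3 .$$
For small $H_0$ this forces $s_3\le2s_2$, so $i\le CH_0a^2$. There are at most $i+2$ zeros after $s_2$. Letting $H_0\to0$ proves (i), with $c_*=J_*\int_0^\infty I^{-2}dH$.

(ii) The zeros are simple, so $n$ is lower semicontinuous. Let $a_k<a_+$ be the largest $a\in[a_-,a_+]$ with $n(a)\le k-1$. If the energy of $f_{a_k}$ became negative, $n$ would be constant near $a_k$, contradicting maximality. So $H>0$ forever. Having finitely many zeros, $f_{a_k}$ is eventually monotone and tends to $0$.

Fix $s_4$, beyond the last zero of $f_{a_k}$, after which $|f_{a_k}|<1/4$. Take $a$ slightly above $a_k$. Then $f_a$ has $n(a_k)$ zeros before $s_4$ and at least one more later. By Eq. (23), $s^2H\le C$ from $s_4$ until $|f_a|$ first reaches $\sqrt2$.

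To reach $\sqrt2$, the solution must cross $1/2\le|f|\le1$ at bounded speed. This happens at a time $s$ that tends to infinity as $a\to a_k$, and it lowers $s^2H$ by at least $cs$. So $H$ becomes negative before $|f_a|$ can reach $\sqrt2$, and there is exactly one additional zero.

Thus $n(a_k)=k-1$, $n(a)=k$ and $f_a\to(-1)^k$. The points $a_k$ increase strictly with $k$. Take $\mathcal I_k$ to be a short interval just to the right of $a_k$. The convergence is uniform there by Dini's theorem, because $H$ decreases to $-1/4$. ∎

*Proof of Theorem 2.* Apply Lemma 4 with $a_-=1+\tfrac45\Lambda$ and $a_+=1+\Lambda$. This gives $N$ intervals and the stated asymptotics of $N$. Choose $s_0$ so that $|f_a(s)-(-1)^k|\le\delta/2$ for all $k$, all $a\in\mathcal I_k$ and all $s\ge s_0$.

The measure of $E_\xi$ tends to zero. So for small $\xi$, each $\mathcal I_k$ contains a point $1+\beta_k\Lambda$ with $\beta_k\notin E_\xi$. Theorem 1 gives part (a), with the rapidities $y_0+\beta_k\ell$ relabelled as $y_1,\dots,y_N$.

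For part (b), take the last interval, on which $f_a$ has $n(1+\Lambda)$ zeros. We have $|f_a|>\sqrt2$ near $s=0$ and somewhere between any two consecutive zeros. On the slice $\xi T=\cosh y_N$, the point with $\xi\tau=s$ has $\big||y|-y_N\big|\le|\ln s|+o(1)$. Theorem 1 therefore applies at all of these finitely many points, which gives the stated passages. ∎

## III. Conclusion

One collision of large kinks in the DSG model can produce any number of small antikink-kink pairs. The maximum of five seen in Ref. [4] reflects the parameters explored there. When $r\to1$ at a fixed large value of $\Lambda$, the number of pairs is at least a constant times
$$\Lambda^2\simeq\frac{\pi^2(1-v)^2\ln^2(1-r)}{2(1-r)} .$$
These pairs move ahead of the outgoing large kinks, at widely separated rapidities.

Reference [4] found that the count increases at $r\approx0.5$, $0.65$ and $0.75$, that is, at $1/(1-r)\approx2$, $2.9$ and $4$. This resembles the factor $1/(1-r)$ above. Those parameters lie far outside our regime, so the resemblance is only suggestive.

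The result has three limits. First, the vacuum domains are counted on surfaces of constant proper time, and are controlled for an arbitrarily large but finite number of kink widths. We do not prove that they survive as $T\to\infty$, or that the transitions between them relax to the exact kink profile. Second, the count is a lower bound, because we follow only the range $4/5<\beta<1$. Third, we have no explicit value for how close $r$ must be to $1$.
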